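\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\bn}{\bar\nu}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\centerline{\textbf{\Large Bochner--Riesz means with radial weights}}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe all radial weights for which the Bochner--Riesz means of a given order $\dl>0$ are
uniformly bounded in weighted $L^2(\R^n)$, $n\ge2$. The criterion consists of the Muckenhoupt
condition and one integral condition on spherical shells, imposed on the weight and on its
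reciprocal. We also obtain a one-dimensional criterion for the weighted mixed norm spaces
$L^p_{\rm rad}L^2_{\rm ang}$, $1<p<\infty$. In every dimension, the Muckenhoupt condition is the
only restriction away from the origin and infinity exactly when $\dl\ge\frac16$. For products of
powers of the distances to concentric spheres we find the exact range of exponents, endpoints
included. The means are reduced to a family of Hardy type operators by kernel estimates which are
uniform in the degree of the spherical harmonics.
\end{abstract}

\section{Introduction}\label{intro}

The Bochner--Riesz means
\begin{equation}\label{BR}
S_R^\dl f(x)=\frac1{(2\pi)^n}\int_{|\xi|<R}\Big(1-\frac{|\xi|^2}{R^2}\Big)^\dl
\widehat f(\xi)\,e^{ix\cdot\xi}\,d\xi,\qquad R>0,
\end{equation}
are the standard summation method for multiple Fourier integrals, and their weighted estimates have
a large literature; see among others \cite{BRS}, \cite{BBL}, \cite{CRV}, \cite{CS}, \cite{CDL},
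\cite{Ch}, \cite{LMR}, \cite{LS}. The question of weighted inequalities for spherical summation is
raised in Stein's list of problems \cite{St79}. When $\dl\ge\frac{n-1}2$, every Muckenhoupt weight
is admissible; see \cite{SS} for the critical order. Below this order the $A_2$ condition is no
longer enough: the weight $|x|^\alpha$ is admissible in $L^2$ just for $|\alpha|<1+2\dl$, a range
which goes back to Hirschman \cite{Hi}.

For $0<\dl<\frac{n-1}2$ no description of the admissible weights is known, even in $L^2$. The case
of radial weights has received particular attention because of its connection with the mixed norm
spaces $L^p_{\rm rad}L^2_{\rm ang}$; we refer to Rubio de Francia \cite{RdF}, C\'ordoba \cite{Co89},
\cite{Co16}, Mockenhaupt \cite{Mo} and Carbery, Romera and Soria \cite{CRS}, and to Andersen
\cite{An} for the action on radial functions. The work closest to ours is that of Duoandikoetxea,
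Moyua, Oruetxebarria and Seijo \cite{DMOS}, where large classes of admissible radial weights are
built from one-dimensional Muckenhoupt weights. Beyond power weights these results give sufficient
conditions, and we have not found a criterion in the literature.

We give such a criterion for all $n\ge2$ and $\dl>0$, with no a priori assumption on the radial
weight. The inequality
\[
\int_{\R^n}|S^\dl_Rf(x)|^2w(|x|)\,dx\le C\int_{\R^n}|f(x)|^2w(|x|)\,dx,\qquad R>0,
\]
holds if and only if $w(|x|)$ is an $A_2$ weight and
\begin{equation}\label{L2cond}
b^n\Big(\frac{(b-a)^3}{b}\Big)^{\frac12+\dl}\int_b^\infty\frac{v(s)\,s\,ds}{(s^2-a^2)^{\frac32+\dl}}
\le C\int_a^bv(r)\,r^{n-1}dr,\qquad 0\le a<b,
\end{equation}
for both $v=w$ and $v=1/w$. This is the case $p=2$ of Theorem \ref{main}, which treats the weighted
spaces $L^p_{\rm rad}L^2_{\rm ang}$, $1<p<\infty$. For $p\ne2$ one half of the criterion is again a
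condition on single shells, and the other half is a one-dimensional inequality with an explicit
positive kernel. When $\dl\ge\frac16$, both halves reduce to conditions on balls centred at the
origin.

For example, the weight $\big||x|-1\big|^\beta$ is admissible in $L^2(\R^n)$ if and only if
\[
|\beta|<1\qquad\text{and}\qquad|\beta|\le\tfrac12+3\dl .
\]
This range does not depend on $n$, and for $\dl<\frac16$ it is closed, unlike the range for
$|x|^\alpha$. For comparison, the Muckenhoupt and reverse H\"older classes supplied by the sharp
planar sparse bounds of \cite{LMR} do not contain this weight once $|\beta|\ge\frac12+\dl$.

We start from the expansion in spherical harmonics, as in \cite{Co89}, \cite{Mo}, \cite{CRS}. Each
of the resulting operators on the half-line is split into a local part and two Hardy type operators.
For a fixed singular point such a splitting is classical, see \cite{St57}, \cite{An}. Here it has to
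be made at the turning point of the Bessel function $J_\nu$, with constants independent of $\nu$.
We get the required decay of the kernels from a fourth order differential equation for the product
of two Bessel functions. Necessity is proved with a variant of the well known example of a modulated
tube (see \cite{Fe}). Our tubes are tangent to a sphere, and we use the whole cone into which they
radiate.

Section \ref{prelim} collects what we need about the spaces, the classes of weights and Bessel
functions. Section \ref{Hardy} is devoted to the Hardy type operators. In Section \ref{reduction} we
reduce the Bochner--Riesz means to these operators. The criterion and its consequences are proved in
Section \ref{final}.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$, $\dl>0$, $1<p<\infty$, $p'=\frac p{p-1}$, and
\[
\lb=\frac{n-2}2,\qquad \kappa=\frac{n+1}2+\dl,\qquad D=\frac{3p}4(1+2\dl).
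\]
The constants implied in $\lesssim$ and $\approx$ depend only on $n,p,\dl$, on auxiliary functions
and integers which have been fixed, and on the constants in the assumptions on the weight.

\subsection{Mixed norm spaces}

Let $d\mu(r)=r^{n-1}dr$ on $\R_+=(0,\infty)$. A weight is a measurable function $w$ on $\R_+$ with
$0<w<\infty$ a.e. We write
\[
w^*=w^{1-p'},\qquad w(E)=\int_Ew\,d\mu,\qquad \langle g\rangle_Q=\frac1{\mu(Q)}\int_Qg\,d\mu,
\]
and $L^p(w)=L^p(\R_+,w\,d\mu)$. The space $L^{p,2}(w)$ of functions on $\R^n$ is defined by the norm
\[
\|f\|_{p,w}=\big\|[f]\big\|_{L^p(w)},\qquad
[f](r)=\Big(\int_{S^{n-1}}|f(r\theta)|^2d\theta\Big)^{\frac12}.
\]
In particular, $L^{2,2}(w)=L^2(\R^n,w(|x|)dx)$. We say that the means $S^\dl_R$ are
\textit{uniformly bounded} in $L^{p,2}(w)$ if
\begin{equation}\label{unif}
\|S_R^\dl f\|_{p,w}\le C\|f\|_{p,w}\qquad\text{for all } R>0,\quad f\in L^2(\R^n)\cap L^{p,2}(w).
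\end{equation}
This property and its constant do not change when $w(r)$ is replaced by $w(\rho r)$, $\rho>0$. Since
$S_R^\dl$ is self-adjoint, the same is true when $(p,w)$ is replaced by $(p',w^*)$.

We write $w\in A_p$ if $\langle w\rangle_Q\langle w^*\rangle_Q^{p-1}\le C$ for all bounded intervals
$Q\subset\R_+$. This is the usual condition $w(|x|)\in A_p(\R^n)$, see \cite{DMOS}, and it is
equivalent to $w^*\in A_{p'}$. For $w\in A_p$, $g\ge0$ and $E\subset Q$, H\"older's inequality gives
\begin{equation}\label{Ap}
\langle g\rangle_Q^p\,w(Q)\lesssim\int_Qg^pw\,d\mu,\qquad
w(Q)\lesssim\Big(\frac{\mu(Q)}{\mu(E)}\Big)^pw(E).
\end{equation}
Let $Mg(r)=\sup_{Q\ni r}\langle|g|\rangle_Q$. After the substitution $t=r^n$, the theorem of
Andersen and John \cite{AJ} states that
\begin{equation}\label{FS}
\Big\|\Big(\sum_i(Mg_i)^2\Big)^{\frac12}\Big\|_{L^p(w)}\lesssim
\Big\|\Big(\sum_i|g_i|^2\Big)^{\frac12}\Big\|_{L^p(w)},\qquad w\in A_p .
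\end{equation}

\begin{lemma}\label{smooth}
Let $\Phi$ be a radial Schwartz function and $\Phi_t(x)=t^{-n}\Phi(x/t)$. Then
$[\Phi_t*f]\lesssim M[f]$, uniformly in $t>0$.
\end{lemma}

\begin{proof}
We have $(\Phi_t*f)(Ux)=\int\Phi_t(x-y)f(Uy)\,dy$ for $U\in O(n)$. Minkowski's inequality in
$L^2(O(n))$ gives $[\Phi_t*f](|x|)\le(|\Phi_t|*F)(x)$, where $F(y)=[f](|y|)$. So it suffices to
bound the mean of $F$ over a ball $B(x,\rho)$ by $CM[f](|x|)$. If $\rho\ge|x|/2$, the ball lies in
$B(0,3\rho)$. Otherwise it lies in the set
$\{r\theta:|r-|x||<\rho,\ |\theta-x/|x||\le C\rho/|x|\}$. In both cases the larger set has measure
$\approx\rho^n$, and the mean of $F$ over it is a $\mu$-mean of $[f]$ over an interval containing
$|x|$.
\end{proof}

\subsection{Classes of weights}

Put $r_m=m^{3/2}$, $m\ge0$, and $I_m=[r_{m-1},r_m)$, $m\ge1$. Then
\begin{equation}\label{cells}
r_m^{1/3}\le|I_m|\le\tfrac32r_m^{1/3},\qquad r_m^{4/3}\le r_m^2-r_{m-1}^2\le3r_m^{4/3}.
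\end{equation}
We introduce the functions
\[
\Psi_m(s)=\frac{r_m^n}{s^{n-2}(s^2-r_{m-1}^2)^{\frac32+\dl}}\,\chi_{[r_m,\infty)}(s),\qquad m\ge1 .
\]
By \eqref{cells}, $\Psi_m\le1$.

\begin{definition}\label{defH}
The class $\HH^\dl_p$ consists of the weights $w\in A_p$ such that
\begin{equation}\label{H}
\int_0^\infty\Big(\sum_mc_m\Psi_m(s/\rho)\Big)^{\frac p2}w(s)\,d\mu(s)
\le C\sum_mc_m^{\frac p2}\,w(\rho I_m)
\end{equation}
for all $\rho>0$ and all sequences $c_m\ge0$.
\end{definition}

For $0\le a<b$ let
\[
\Psi_{a,b}(s)=\Big(\frac{(b-a)^3}b\Big)^{\frac12+\dl}
\frac{b^n}{s^{n-2}(s^2-a^2)^{\frac32+\dl}},\qquad s\ge b .
\]

\begin{lemma}\label{single}
If $w\in\HH_p^\dl$, then
\begin{equation}\label{shell}
\int_b^\infty\Psi_{a,b}^{p/2}\,w\,d\mu\le C\int_a^bw\,d\mu,\qquad0\le a<b .
\end{equation}
If $p\le2$, then conversely every $w\in A_p$ satisfying \eqref{shell} belongs to $\HH^\dl_p$.
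\end{lemma}

\begin{proof}
By \eqref{cells}, $\Psi_m(s/\rho)\approx\Psi_{a,b}(s)$ for $s\ge b$ when $[a,b)=\rho I_m$. The
converse statement follows from this, since $t^{p/2}$ is subadditive for $p\le2$.

For an arbitrary interval $(a,b)$, take the least $m$ with $r_{m-1}/r_m\ge a/b$ and put
$\rho=b/r_m$. Then $\rho I_m\subset[a,b)$. Moreover, $|\rho I_m|\approx b-a$, because
$1-r_{m-1}/r_m\approx1/m$. Hence $\Psi_{a,b}(s)\lesssim\Psi_m(s/\rho)$, and \eqref{shell} follows
from \eqref{H} with a single non-zero coefficient.
\end{proof}

For $a=0$, condition \eqref{shell} reads
\begin{equation}\label{Z}
\int_b^\infty\Big(\frac bs\Big)^{p\kappa}w(s)\,d\mu(s)\le C\int_0^bw\,d\mu,\qquad b>0 .
\end{equation}
The next lemma is the classical self-improvement property of such conditions \cite{BS}.

\begin{lemma}\label{Bary}
Let $W(t)=w((0,t))$ be finite for all $t>0$. Condition \eqref{Z} holds if and only if there is
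$\ve>0$ such that
\begin{equation}\label{growth}
W(t)\lesssim(t/b)^{p\kappa-\ve}\,W(b),\qquad0<b\le t .
\end{equation}
\end{lemma}

\begin{proof}
Summation over the intervals $(2^kb,2^{k+1}b)$ shows that \eqref{growth} implies \eqref{Z}.
Conversely, let $F(b)=\int_b^\infty W(t)t^{-p\kappa-1}dt$. By Fubini's theorem,
\[
p\kappa F(b)=b^{-p\kappa}W(b)+\int_b^\infty s^{-p\kappa}w\,d\mu .
\]
Thus \eqref{Z} gives $F(b)\approx b^{-p\kappa}W(b)=-bF'(b)$. Therefore $b^\ve F(b)$ decreases for
some $\ve>0$, which yields \eqref{growth}.
\end{proof}

\subsection{Bessel functions}

In the sequel $\nu\in\{\lb,\lb+1,\lb+2,\dots\}$, and all estimates are uniform in $\nu$. We use the
following notation, in which the dependence on $\nu$ is suppressed:
\[
\bn=\nu+1,\qquad h=\bn^{1/3},\qquad t_1=\bn+h,\qquad t_2=\bn+2h,
\]
\[
\tau(r)=\big(|r^2-\nu^2|+h^4\big)^{\frac12},\qquad
\zeta(r)=\Big(1+\frac{t_2-r}h\Big)^{-2}\quad(r\le t_2).
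\]
Considering $r\le2\bn$ and $r\ge2\bn$ separately, one obtains the first of the relations
\begin{equation}\label{tau}
r^2\le4\tau(r)^3\ \ (r>0),\qquad\tau(r)^2\le2r^2\ \ (r\ge t_1),\qquad
\tau(r)\approx h^2\ \ (t_1\le r\le t_2).
\end{equation}
The other two are immediate.

We rely on the following known facts. First, $|J_\nu|\le\min(1,\nu^{-1/3})\lesssim h^{-1}$, see
\cite{La}. Second, $J_\nu(x)^2\le\frac2\pi(x^2-\nu^2)^{-1/2}$ for $x>\nu$, see \cite[13.74]{Wa}.
Third, the positive zeros $j_k$ of $J_\nu$ exceed $\nu$, and
\begin{equation}\label{logder}
\frac{xJ_\nu'(x)}{J_\nu(x)}=\nu-\sum_k\frac{2x^2}{j_k^2-x^2},
\end{equation}
see \cite[15.3, 15.41]{Wa}. Estimates of the following kind are standard (compare \cite{Co16}); we
prove the form that we need.

\begin{lemma}\label{Bessel}
We have
\begin{equation}\label{J1}
|J_\nu(x)|\lesssim\tau(x)^{-\frac12},\qquad x>0,
\end{equation}
and, for $0<r\le t_2$ and $-1\le u\le0$,
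\begin{equation}\label{J2}
r^{-\lb}|J_\nu(re^u)|\lesssim h^{-1}\bn^{-\lb}\,\zeta(r)\,(1+h^2|u|)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{J3}
|J_\nu(x)|\lesssim h^{-1}(x/\bn)^\lb\,\zeta(x)^2,\qquad0<x\le t_2 .
\end{equation}
For $\nu\le n$ this follows from $|J_\nu(x)|\lesssim x^\nu$ and $\nu\ge\lb$. Let $\nu>n$. For
$x\ge\nu$, \eqref{J3} is the bound $|J_\nu|\lesssim h^{-1}$. On $(0,\nu)$ the function
$g=xJ_\nu'/J_\nu$ decreases by \eqref{logder}, and Bessel's equation gives $xg'=\nu^2-x^2-g^2$.
Since $g(0)=\nu$, it follows that $g\ge\sqrt{\nu^2-x^2}$. Hence
\[
J_\nu(x)\lesssim h^{-1}\exp\Big(-\int_x^\nu\sqrt{\nu^2-t^2}\,\frac{dt}t\Big),\qquad0<x\le\nu .
\]
The integral is at least $\frac23\big(\frac{\nu-x}h\big)^{3/2}$, which settles the case
$x\ge\nu/2$. For $x\le\nu/2$ it is at least $c\nu+\frac\nu2\log\frac\nu{2x}$. Since $\nu/2\ge\lb$
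and $\zeta\gtrsim h^{-4}$, we get \eqref{J3} in this case too.

Estimate \eqref{J2} follows from \eqref{J3}, because
$\zeta(re^u)^2\le\zeta(r)\zeta(t_2e^u)$ and $t_2(1-e^u)\ge h^3|u|/2$. For $x\ge\nu$, \eqref{J1}
follows from the first two facts quoted above. For $x\le\nu$ it follows from \eqref{J3}, since then
$\tau(x)^2\le h^4\big(1+2\frac{\nu-x}h\big)$.
\end{proof}

\section{Weighted Hardy type operators}\label{Hardy}

\subsection{A vector-valued inequality}

For $g\ge0$ let
\[
H_\nu g(s)=\frac{1}{s^{\lb}\,\tau(s)^{\frac32+\dl}}
\int_{t_1}^s\frac{g(r)}{r^\lb\,\tau(r)^{\frac12}}\,d\mu(r),\qquad s\ge t_1,
\]
and $H_\nu g(s)=0$ for $s<t_1$.

\begin{theorem}\label{vector}
Let $w\in\HH_p^\dl$. For any sequence of orders $\nu_i$, repetitions allowed, and any $g_i\ge0$,
\[
\Big\|\Big(\sum_i(H_{\nu_i}g_i)^2\Big)^{\frac12}\Big\|_{L^p(w)}\lesssim
\Big\|\Big(\sum_ig_i^2\Big)^{\frac12}\Big\|_{L^p(w)} .
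\]
\end{theorem}

\begin{proof}
By \eqref{tau}, the half-line $[t_1,\infty)$ is the union of the sets
\[
A_{\nu,l}=\{r\ge t_1:\ 2^l\le\tau(r)^3/r^2<2^{l+1}\},\qquad l\ge-2 .
\]
Put $H_{\nu,l}g=H_\nu(g\chi_{A_{\nu,l}})$. Let $r\in A_{\nu,l}$, $x=2^{-l}r$ and $x_0=2^{-l}\nu$.
Then $\tau(r)\approx2^lx^{2/3}$, and $x\ge2^{-3/2}$ by \eqref{tau}. From
$0\le r^2-\nu^2\le\tau(r)^2$ we get
\[
0\le x^{2/3}-x_0^{2/3}\le\frac{x^2-x_0^2}{x^{4/3}}\le2^{2/3}.
\]
Consequently, $A_{\nu,l}$ meets at most three of the intervals $2^lI_m$.

Now let $r\in A_{\nu,l}\cap2^lI_m$, $s\ge r$ and $y=2^{-l}s$. Then $x\approx r_m$, and by
\eqref{cells}
\[
\tau(s)^2=s^2-r^2+\tau(r)^2\gtrsim4^l\big(y^2-r_{m-1}^2+r_m^{4/3}\big),\qquad
\mu(2^lI_m)\approx2^{ln}r_m^{n-\frac23}.
\]
Collecting the powers of $2^l$ and of $r_m$, we find
\[
\frac{\mu(2^lI_m)}{(rs)^\lb\,\tau(r)^{\frac12}\,\tau(s)^{\frac32+\dl}}
\lesssim\frac{2^{-l\dl}\,r_m^{n/2}}{y^\lb\big(y^2-r_{m-1}^2+r_m^{4/3}\big)^{\frac34+\frac\dl2}}
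\lesssim2^{-l\dl}\big(\Psi_m(y)+\chi_{I_m}(y)\big)^{\frac12}.
\]
In the last step, for $y\in I_m$, we used $y\ge x\gtrsim r_m$. Since only three values of $m$ occur
for each $\nu$, we conclude that
\[
\sum_i(H_{\nu_i,l}\,g_i)^2(s)\lesssim4^{-l\dl}\sum_mc_m\,(\Psi_m+\chi_{I_m})(2^{-l}s),\qquad
c_m=\sum_i\langle g_i\rangle_{2^lI_m}^2 .
\]
Let $G=(\sum_ig_i^2)^{1/2}$. By Minkowski's inequality, $c_m^{1/2}\le\langle G\rangle_{2^lI_m}$. Thus
\eqref{H} with $\rho=2^l$ and \eqref{Ap} give
\[
\Big\|\Big(\sum_i(H_{\nu_i,l}\,g_i)^2\Big)^{\frac12}\Big\|_{L^p(w)}^p
\lesssim2^{-l\dl p}\sum_m\langle G\rangle_{2^lI_m}^p\,w(2^lI_m)
\lesssim2^{-l\dl p}\|G\|_{L^p(w)}^p .
\]
Summation in $l$ finishes the proof.
\end{proof}

\subsection{Explicit conditions}

We shall use the condition
\begin{equation}\label{local}
w(Q)\le C\Big(\frac{|Q|}{|E|}\Big)^{D}w(E)\qquad\text{for measurable } E\subset Q=(a,b),\quad b\le6a,
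\end{equation}
where, as before, $D=\frac{3p}4(1+2\dl)$.

\begin{theorem}\label{explicit}
If $w\in A_p$ satisfies \eqref{Z} and \eqref{local}, then $w\in\HH_p^\dl$. If $\dl\ge\frac16$, then
$\HH^\dl_p$ is exactly the class of weights $w\in A_p$ satisfying \eqref{Z}.
\end{theorem}

\begin{proof}
The second statement follows from the first and Lemma \ref{single}. Indeed, for $\dl\ge\frac16$ we
have $D\ge p$, so that \eqref{local} is a consequence of \eqref{Ap}.

The assumptions are invariant under dilations, so it suffices to prove \eqref{H} for $\rho=1$. Put
$q=p/2$; then $D/q=\frac32+3\dl$. For $B=1,2,4,\dots$ let
$\mathcal M_B=\{m:B\le r_m<2B\}$ and $h_B=B^{1/3}$. For $m\in\mathcal M_B$ put
$I_m'=(r_m-\frac12h_B,r_m)\subset I_m$.

Let $Q\subset(B/2,3B)$ be an interval, and let $\mathcal N\subset\mathcal M_B$ be such that
$I'_m\subset Q$ for $m\in\mathcal N$. We claim that
\begin{equation}\label{block}
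\Big(\sum_{m\in\mathcal N}c_m\Big)^qw(Q)\lesssim
\Big(\frac{|Q|}{h_B}\Big)^D\sum_{m\in\mathcal N}c_m^q\,w(I_m).
\end{equation}
Let $c_1^*\ge c_2^*\ge\dots$ be the numbers $c_m$, $m\in\mathcal N$, in decreasing order. Apply
\eqref{local} to the union $E$ of the intervals $I'_m$ corresponding to the first $j$ of them. This
shows that $(c_j^*)^qw(Q)$ is at most $Cj^{-D}$ times the right-hand side of \eqref{block}. Since
$\sum_j j^{-D/q}<\infty$, the claim follows.

Let $m\in\mathcal M_B$ and $s\ge r_m$. Take the smallest number $d=2^kB$, $k\in\mathbb Z$, with
$d\ge\max(h_B,s-r_m)$. If $k\le0$, then $s^2-r_{m-1}^2\gtrsim Bd$, and therefore
\begin{equation}\label{near}
\Psi_m(s)\lesssim B^2(Bd)^{-\frac32-\dl}=2^{2k\dl}\,(h_B/d)^{D/q}.
\end{equation}
If $k>0$, then $d/2<s<2d$ and $s^2-r_{m-1}^2\approx d^2$, so that
\begin{equation}\label{far}
\Psi_m(s)\lesssim B^nd^{-2\kappa}=2^{-2k\kappa}\,(h_B/B)^{D/q}.
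\end{equation}
Write $\sum_mc_m\Psi_m=\sum_kF_k$, where $F_k(s)$ collects the terms with a given $k$. It is enough
to show that, for some $\eta>0$,
\begin{equation}\label{Fk}
\int_0^\infty F_k^q\,w\,d\mu\lesssim2^{-\eta|k|}\sum_mc_m^q\,w(I_m).
\end{equation}

Let $k\le0$. For each $B$ with $d=2^kB\ge h_B$, divide $[B,2B)$ into intervals $[x,x+d)$. The terms
of $F_k$ with $r_m\in[x,x+d)$ are supported in $Q=(x-\frac d2,x+2d)$, and $I'_m\subset Q$ for these
$m$. The intervals $Q$, over all $x$ and $B$, have bounded overlap. Hence \eqref{near} and
\eqref{block} give \eqref{Fk} with the factor $2^{kp\dl}$.

Let $k>0$. The terms of $F_k$ with $m\in\mathcal M_B$ are supported in $(2^{k-1}B,2^{k+1}B)$, and
these intervals have bounded overlap. With $Q=(B/2,3B)$, Lemma \ref{Bary} and \eqref{Ap} give
$w((0,2^{k+1}B))\lesssim2^{k(p\kappa-\ve)}w(Q)$. Hence \eqref{far} and \eqref{block} give \eqref{Fk}
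with the factor $2^{-k\ve}$.
\end{proof}

\section{Reduction of the means to Hardy type operators}\label{reduction}

Fix a smooth function $\psi\ge0$ supported in $[\frac12,2]$ with
$\sum_{j\in\mathbb Z}\psi(2^jt)=1$ for $t>0$. We write $S_1^\dl=T_0+T$, where $T$ has the multiplier
\[
(1-|\xi|^2)_+^\dl\sum_{j\ge1}\psi(-2^j\log|\xi|).
\]
The multiplier of $T_0$ is radial and belongs to $C_0^\infty(\R^n)$, so Lemma \ref{smooth} applies
to $T_0$.

Let $Y$ be a spherical harmonic of degree $\nu-\lb$ and let $g\in L^2(\mu)$ have compact support. By
the classical formula for the Fourier transform of $g(|x|)Y(x/|x|)$, see \cite[Chapter IV]{SW},
\begin{equation}\label{harm}
T(gY)(s\theta)=Y(\theta)\int_0^\infty K_\nu(r,s)\,g(r)\,d\mu(r).
\end{equation}
After the substitution $|\xi|=e^u$ the kernel takes the form
\[
K_\nu(r,s)=(rs)^{-\lb}\sum_{j\ge1}2^{-j\dl}k_j(r,s),\qquad
k_j(r,s)=\int\vi_j(u)\,J_\nu(re^u)J_\nu(se^u)\,du,
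\]
where $\vi_j(u)=2^{j\dl}\psi(-2^ju)(1-e^{2u})_+^\dl\, e^{2u}$. The function $\vi_j$ is smooth, is
supported in $U_j=[-2^{1-j},0]$, and satisfies
\begin{equation}\label{bump}
|\vi_j^{(i)}|\le C_i2^{ji},\qquad i=0,1,2,\dots
\end{equation}

\subsection{An estimate of the kernels}

Put $\tau_j(r)=\big(\tau(r)^2+2^{-j}r^2\big)^{1/2}$.

\begin{lemma}\label{kernel}
Let $j\ge1$ and $0<r\le s$. Then
\begin{equation}\label{mean}
\int_{U_j}J_\nu(re^u)^2\,du\lesssim\frac{2^{-j}}{\tau_j(r)},
\end{equation}
and for every $N$
\begin{equation}\label{decay}
|k_j(r,s)|\le C_N\Big(1+\frac{s^2-r^2}{4^j+2^j\tau_j(s)}\Big)^{-N}
\int_{U_j}|J_\nu(re^u)J_\nu(se^u)|\,du .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $v=r^2(1-e^{2u})$ maps $U_j$ onto $[0,V]$ with $V\approx2^{-j}r^2$. By \eqref{J1},
the integral in \eqref{mean} is at most a constant times
\[
\frac{2^{-j}}V\int_0^V\frac{dv}{(|r^2-\nu^2-v|+h^4)^{1/2}} .
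\]
This is $\lesssim2^{-j}/\tau(r)$ if $V\le\tau(r)^2/2$, and it is always $\lesssim2^{-j}V^{-1/2}$.
This proves \eqref{mean}.

To prove \eqref{decay}, put $\Delta=s^2-r^2$ and $\Delta_j=4^j+2^j\tau_j(s)$. We may assume that
$\Delta\ge\Delta_j$. The functions $y(u)=J_\nu(re^u)$ and $z(u)=J_\nu(se^u)$ satisfy
\[
y''+q_ry=0,\qquad z''+q_sz=0,\qquad q_t(u)=t^2e^{2u}-\nu^2 .
\]
Let $P=yz$, $W=y'z-yz'$, $\Sigma=q_s+q_r$ and $\Theta=q_s-q_r=\Delta e^{2u}$. Then
\[
W'=\Theta P,\qquad P''+\Sigma P=2y'z',\qquad(2y'z')'=-\Sigma P'-\Theta W .
\]
Eliminating $y'z'$ and $W$, we arrive at the equation
\[
P=-\frac1\Theta\Big(\frac{P'''+(\Sigma P)'+\Sigma P'}{\Theta}\Big)' .
\]
Hence $\int\vi P\,du=\int(L\vi)P\,du$ for $\vi\in C_0^\infty$, where
\[
L\vi=-\big(\omega'''+\Sigma\omega'+(\Sigma\omega)'\big),\qquad
\omega=\frac1\Theta\Big(\frac\vi\Theta\Big)' .
\]
We have $\Sigma(0)=2(s^2-\nu^2)-\Delta$, and $|\Sigma^{(i)}|\le C_is^2$ on $U_j$ for $i\ge1$.
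Therefore
\[
|\Sigma^{(i)}|\le C_i2^{ji}\big(\tau_j(s)^2+\Delta\big)\quad\text{on } U_j,\qquad i\ge0 .
\]
Thus, if $\vi$ is supported in $U_j$ and satisfies \eqref{bump}, then $L\vi$ is a function of the
same kind, with new constants $C_i$, multiplied by
\[
\frac{16^j+4^j\big(\tau_j(s)^2+\Delta\big)}{\Delta^2}\le\frac{2\Delta_j}\Delta .
\]
Applying $L$ to $\vi_j$ $N$ times, we obtain \eqref{decay}.
\end{proof}

\subsection{Pointwise domination}

Let
\[
E(r)=\begin{cases}h^{-1}\bn^{-\lb}\zeta(r),&r<t_1,\\ r^{-\lb}\tau(r)^{-1/2},&r\ge t_1,\end{cases}
\qquad
\mathcal H_\nu g(s)=\frac{\chi_{[t_2,\infty)}(s)}{s^\lb\,\tau(s)^{\frac32+\dl}}\int_0^sE\,g\,d\mu,
\]
and let $\mathcal H_\nu^*$ be the adjoint of $\mathcal H_\nu$ with respect to $\mu$.

\begin{lemma}\label{domination}
For $g\ge0$,
\begin{equation}\label{dom1}
\int_0^\infty|K_\nu(r,s)|\,g(r)\,d\mu(r)\lesssim Mg(s)+\mathcal H_\nu g(s)+\mathcal H_\nu^*g(s),
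\end{equation}
and
\begin{equation}\label{dom2}
\mathcal H_\nu g\lesssim H_\nu(Mg).
\end{equation}
\end{lemma}

\begin{proof}
We begin with the inequality
\begin{equation}\label{avg}
\zeta(s)\int_0^{t_2}\zeta g\,d\mu\lesssim h\bn^{n-1}Mg(s),\qquad s<t_2 .
\end{equation}
Let $Q_k=(t_2-2^kh,t_2)\cap\R_+$, $k\ge0$. Then $\zeta\lesssim\sum_k4^{-k}\chi_{Q_k}$ and
$\mu(Q_k)\lesssim2^kh\bn^{n-1}$. For $s\in Q_l$ the integral of $g$ over $Q_k$ is at most
$\mu(Q_{\max(k,l)})Mg(s)$. Since $\sum_{k,l}4^{-k-l}2^{\max(k,l)}<\infty$, we get \eqref{avg}.

On $(t_1,t_2)$ we have $\zeta\approx1$ and $E\approx h^{-1}\bn^{-\lb}$, and this interval has
$\mu$-measure $\approx h\bn^{n-1}$. So \eqref{avg} gives
$\int_0^{t_1}Eg\,d\mu\lesssim\int_{t_1}^{t_2}E\,Mg\,d\mu$, and \eqref{dom2} follows.

The kernel $K_\nu$ is symmetric. We divide the set $r\le s$ into three regions, and treat each
together with its reflection in the diagonal. Let $\Delta=s^2-r^2$.

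\textit{1. The region $s<t_2$.} Since $\sum_j2^{-j\dl}\vi_j\le\chi_{[-1,0]}$, estimate \eqref{J2}
gives
\[
|K_\nu(r,s)|\lesssim h^{-4}\bn^{-2\lb}\zeta(r)\zeta(s)=\frac{\zeta(r)\zeta(s)}{h\bn^{n-1}} .
\]
By \eqref{avg}, this part of the operator is dominated by $M$.

\textit{2. The region $s\ge t_2$, $r\ge t_1$, $\tau(s)\le2\tau(r)$.} Here
$\Delta=\tau(s)^2-\tau(r)^2\le3\tau(r)^2\le6r^2$. Hence $s\le3r$ and $\tau_j(r)\approx\tau_j(s)$.
If $2^j\le\tau_j(s)$, the term $4^j$ in \eqref{decay} may be dropped. If $2^j>\tau_j(s)$, then
$\Delta\le\tau(s)^2\le2^j\tau_j(s)$. In both cases Lemma \ref{kernel} yields
\[
|k_j(r,s)|\lesssim\frac1{2^j\tau_j(s)}\Big(1+\frac\Delta{2^j\tau_j(s)}\Big)^{-2}.
\]
Let $x$ denote either of the variables $r,s$, and let $\ve=2^j\tau_j(x)/x$. The other variable lies
in $[x/3,3x]$, and
\[
(rs)^{-\lb}|k_j(r,s)|\lesssim\frac1{x^{n-1}\ve}\Big(1+\frac{|r-s|}\ve\Big)^{-2}.
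\]
The integral of this kernel against $g\,d\mu$ in the other variable is $\lesssim Mg(x)$. It remains
to sum with the factors $2^{-j\dl}$.

\textit{3. The remaining region.} Here $s\ge t_2$, and either $r<t_1$, or $r\ge t_1$ and
$\tau(s)>2\tau(r)$. In the second case $\Delta\ge\frac34\tau(s)^2$. In the first case
$\Delta\ge s^2-t_1^2\ge2h^4$, while $\tau(s)^2=s^2-t_1^2+\tau(t_1)^2$ and $\tau(t_1)^2\approx h^4$.
So in both cases $\Delta\gtrsim\tau(s)^2$. By \eqref{tau}, for $2^j\le\tau(s)$,
\[
\frac{4^j+2^j\tau_j(s)}\Delta\lesssim
\frac{4^j}{\tau(s)^2}+\frac{2^j}{\tau(s)}+\frac{2^{j/2}s}{\tau(s)^2}
\lesssim\Big(\frac{2^j}{\tau(s)}\Big)^{\frac12}.
\]
By \eqref{J2} and \eqref{mean}, $r^{-2\lb}\int_{U_j}J_\nu(re^u)^2du\lesssim2^{-j}E(r)^2$. Therefore
Lemma \ref{kernel}, with $N>2+2\dl$, gives
\[
|K_\nu(r,s)|\lesssim\frac{E(r)}{s^\lb\,\tau(s)^{\frac12}}
\sum_{j\ge1}2^{-j(1+\dl)}\min\Big(1,\frac{2^j}{\tau(s)}\Big)^{\frac N2}
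\lesssim\frac{E(r)}{s^\lb\,\tau(s)^{\frac32+\dl}} .
\]
This region and its reflection contribute $\mathcal H_\nu g+\mathcal H^*_\nu g$.
\end{proof}

\section{Weighted boundedness of the Bochner--Riesz means}\label{final}

\subsection{Test functions}

\begin{lemma}\label{tube}
There is a constant $L\ge2$ such that for every $b\ge1$ there is a bounded function $f_b$ with
compact support for which
\begin{equation}\label{test1}
[f_b](r)^2\lesssim\chi_{\{|r-b|\le Lb^{1/3}\}}
\end{equation}
and
\begin{equation}\label{test2}
[S_1^\dl f_b](s)^2\gtrsim\frac{b^n}{s^{n-2}(s^2-b^2)^{\frac32+\dl}},\qquad s\ge b+Lb^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $h=b^{1/3}$. We write $y=(y_1,y')$ and put
\[
\Pi=\{y:\ 0\le y_1\le\pi\lceil h^2\rceil,\ |y'|\le h\},\qquad
f_b(be_2+y)=\Big(\frac{b^{n-1}}{h^n}\Big)^{\frac12}e^{iy_1}\chi_\Pi(y).
\]
For $x\in be_2+\Pi$ we have $||x|^2-b^2|\lesssim h^4$, so that $||x|-b|\lesssim h$. If $b$ is large,
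then also $x_2\ge|x|/2$. The section of $be_2+\Pi$ by a sphere $|x|=r$ is then a graph with bounded
gradient over a subset of the hyperplane $x_2=0$ of measure $\lesssim h^2h^{n-2}$. Thus it subtends
a solid angle $\lesssim h^nb^{1-n}$. For bounded $b$ this last bound is trivial. This proves
\eqref{test1}.

The kernel of $S_1^\dl$ is a multiple of $|x|^{-\frac n2-\dl}J_{\frac n2+\dl}(|x|)$, see
\cite[Chapter IV]{SW}. For $|x|\ge1$ it has the form
$c|x|^{-\kappa}\big(\cos(|x|-\vartheta)+O(|x|^{-1})\big)$ with constants $c\ne0$ and $\vartheta$.
Let $\ve>0$ be small, and let
\begin{equation}\label{cone}
\theta\in S^{n-1},\qquad|\theta-e_1|\le\ve/h,\qquad t\ge h^2/\ve .
\end{equation}
For $y\in\Pi$ we have $|y|\lesssim\ve t$ and $\theta\cdot y=y_1+O(\ve)$, and the component of $y$
orthogonal to $\theta$ is $O(h)$. Hence $|t\theta-y|=t-y_1+O(\ve)$. The length of $\Pi$ is a
multiple of $\pi$, so $e^{2iy_1}$ has zero mean on $\Pi$. Therefore
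\[
S_1^\dl(e^{iy_1}\chi_\Pi)(t\theta)=c\,t^{-\kappa}|\Pi|\big(\tfrac12e^{i(t-\vartheta)}+O(\ve)\big).
\]
We now fix a sufficiently small $\ve$. Since $|\Pi|\approx h^{n+1}$, under \eqref{cone} we have
\[
|S^\dl_1f_b(be_2+t\theta)|^2\gtrsim b^{n-1}h^{n+2}\,t^{-2\kappa}.
\]

Let $s=|be_2+t\theta|$. Then $s^2-b^2=t^2+2bt\theta_2$ and $|b\theta_2|\le\ve^2t$. So for fixed
$\theta$ we have $s^2-b^2\approx t^2$ and $s\,ds\approx t\,dt$, and the value $t=h^2/\ve$
corresponds to some $s\le b+h/\ve^2$. The directions in \eqref{cone} form a set of measure
$\approx h^{1-n}$. Passing to polar coordinates centred at $be_2$, we obtain for every $\phi\ge0$
\[
\int_0^\infty[S^\dl_1f_b]^2\,\phi\,d\mu=\int_{\R^n}|S^\dl_1f_b(x)|^2\phi(|x|)\,dx
\gtrsim b^n\int_{b+h/\ve^2}^\infty\frac{\phi(s)\,s\,ds}{(s^2-b^2)^{\frac32+\dl}} .
\]
As $\phi$ is arbitrary, \eqref{test2} follows.
\end{proof}

\subsection{The case of general radial weights}

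\begin{theorem}\label{main}
Let $n\ge2$, $\dl>0$, $1<p<\infty$, and let $w$ be a weight. The means $S_R^\dl$ are uniformly
bounded in $L^{p,2}(w)$ if and only if
\[
w\in\HH_p^\dl\qquad\text{and}\qquad w^{1-p'}\in\HH^\dl_{p'} .
\]
In this case their continuous extensions satisfy $\|S_R^\dl f-f\|_{p,w}\to0$ as $R\to\infty$ for
every $f\in L^{p,2}(w)$.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} The assumptions are invariant under dilations, so we may take $R=1$. By
truncation and Fatou's lemma, we may assume that $f$ is supported in a compact subset of
$\R^n\setminus\{0\}$. The operator $T_0$ is bounded by Lemma \ref{smooth} and \eqref{FS}.

Expand $f(r\theta)=\sum_if_i(r)Y_i(\theta)$ in an orthonormal basis of spherical harmonics, $Y_i$
being of degree $\nu_i-\lb$. Put $g_i=|f_i|$, so that $[f]^2=\sum_ig_i^2$. By \eqref{harm} and
\eqref{dom1},
\[
[Tf]\lesssim\Big(\sum_i(Mg_i)^2\Big)^{\frac12}
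+\Big(\sum_i(\mathcal H_{\nu_i}g_i)^2\Big)^{\frac12}
+\Big(\sum_i(\mathcal H^*_{\nu_i}g_i)^2\Big)^{\frac12}.
\]
The first term is estimated by \eqref{FS}. The map $(g_i)\mapsto(\mathcal H_{\nu_i}g_i)$ is bounded
in $L^p(w;\ell^2)$ by \eqref{dom2}, Theorem \ref{vector} and \eqref{FS}, which takes care of the
second term. Since $w^*\in\HH^\dl_{p'}$, the same map is bounded in $L^{p'}(w^*;\ell^2)$. By duality
this gives the estimate of the third term.

We turn to convergence. Continuous functions $g$ with compact support are dense in $L^{p,2}(w)$. Let
$\Phi$ be radial, with $\widehat\Phi\in C_0^\infty$ and $\widehat\Phi(0)=1$. Then
$\Phi_t*g\to g$ in $L^{p,2}(w)$ as $t\to0$, by Lemma \ref{smooth} and dominated convergence. So the
functions $f$ with $\widehat f\in C^\infty_0$ are dense. For them $S^\dl_Rf\to f$ in the Schwartz
space. This space is continuously embedded in $L^{p,2}(w)$, because
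$(1+r)^{-n}\lesssim M\chi_{(0,1)}(r)$.

\textit{Necessity.} By duality it suffices to show that \eqref{unif} implies $w\in\HH^\dl_p$.

We first check that $w\in A_p$. For $Q=(a,b)$ let
\[
\Omega=\Big\{r\theta:\ r\in Q,\ |\theta-e_1|\le\frac{b-a}b\Big\}.
\]
This set has diameter at most $3(b-a)$ and measure $\approx(b-a)^n$. The kernel of $S_1^\dl$ is
continuous and positive at the origin. Hence, for $R=c/(b-a)$ with a small constant $c$, the kernel
of $S^\dl_R$ is $\gtrsim|\Omega|^{-1}$ on $\Omega-\Omega$. Take $g=\min(w^*,N)$ and
$f(x)=g(|x|)\chi_\Omega(x)$. Then $S^\dl_Rf\gtrsim\langle g\rangle_Q$ on $\Omega$. The angular
factors on the two sides of \eqref{unif} cancel, and we get
\[
\langle g\rangle_Q^p\,w(Q)\lesssim\int_Qg^pw\,d\mu\le\int_Qg\,d\mu .
\]
Letting $N\to\infty$, we obtain $w\in A_p$.

It remains to prove \eqref{H}. By dilation invariance we may take $\rho=1$, and we may assume that
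only finitely many $c_m$ are non-zero. The intervals
$\widetilde I_m=\{r>0:|r-r_m|\le Lr_m^{1/3}\}$ have bounded overlap, and
$w(\widetilde I_m)\lesssim w(I_m)$ by \eqref{cells} and \eqref{Ap}. Let
\[
f=\sum_m\epsilon_m\,c_m^{1/2}f_{r_m},
\]
where the $\epsilon_m$ are independent random signs. By \eqref{test1},
$\|f\|_{p,w}^p\lesssim\sum_mc_m^{p/2}w(I_m)$. We apply \eqref{unif} and average over the signs.
Khintchine's inequality in the Hilbert space $L^2(S^{n-1})$ gives
\[
\int_0^\infty\Big(\sum_mc_m[S^\dl_1f_{r_m}]^2\Big)^{\frac p2}w\,d\mu\lesssim\sum_mc_m^{\frac p2}w(I_m).
\]
By bounded overlap, the same inequality holds with $\chi_{\widetilde I_m}$ in place of
$[S^\dl_1f_{r_m}]^2$. Finally, \eqref{test2} and the bound $\Psi_m\le1$ show that
$\Psi_m\lesssim[S^\dl_1f_{r_m}]^2+\chi_{\widetilde I_m}$. This proves \eqref{H}.
\end{proof}

For $p=2$, condition \eqref{shell} is \eqref{L2cond}. So Lemma \ref{single} gives the result
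announced in the introduction.

\begin{corollary}\label{corL2}
Let $n\ge2$ and $\dl>0$. The means $S_R^\dl$ are uniformly bounded in $L^2(\R^n,w(|x|)dx)$ if and
only if $w\in A_2$ and \eqref{L2cond} holds for $v=w$ and $v=1/w$.
\end{corollary}

Theorem \ref{explicit} gives the following statement.

\begin{corollary}\label{corsixth}
Let $n\ge2$, $1<p<\infty$ and $\dl\ge\frac16$. The means $S^\dl_R$ are uniformly bounded in
$L^{p,2}(w)$ if and only if $w\in A_p$ and \eqref{Z} holds for both pairs $(p,w)$ and $(p',w^*)$.
\end{corollary}

For small $\dl$ there are exponents $p$ for which no radial weight is admissible.

\begin{corollary}\label{cornone}
If the means $S^\dl_R$ are uniformly bounded in $L^{p,2}(w)$ for some weight $w$, then
$\big|\frac1p-\frac12\big|\le\frac14+\frac{3\dl}2$.
\end{corollary}

\begin{proof}
Let $A>0$ and $(a,b)\subset(A,2A)$. Restricting the left-hand integral in \eqref{shell} to
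$(3A,4A)$, we get
\begin{equation}\label{lower}
w((a,b))\ge c\,(b-a)^D,
\end{equation}
where $c>0$ does not depend on $a$ and $b$. Divide $(A,2A)$ into $N$ equal parts, add the
inequalities \eqref{lower} and let $N\to\infty$. This gives $D\ge1$, that is,
$\frac1p-\frac12\le\frac14+\frac{3\dl}2$. The same holds for $p'$.
\end{proof}

\subsection{The case of products of powers}

Let
\begin{equation}\label{powers}
w(r)=r^{\alpha_0}(1+r)^\gamma\prod_{k=1}^N|r-\rho_k|^{\beta_k},\qquad0<\rho_1<\dots<\rho_N,
\end{equation}
with real exponents and $N\ge0$. Put $\alpha_\infty=\alpha_0+\gamma+\beta_1+\dots+\beta_N$ and
$\beta_0=0$.

\begin{theorem}\label{thmpowers}
Let $n\ge2$, $\dl>0$ and $1<p<\infty$. The means $S_R^\dl$ are uniformly bounded in $L^{p,2}(w)$
with the weight \eqref{powers} if and only if
\begin{equation}\label{alpha}
\Big|\frac{n+\alpha}p-\frac n2\Big|<\min\Big(\frac n2,\ \frac12+\dl\Big)
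\qquad\text{for }\alpha=\alpha_0,\ \alpha_\infty,
\end{equation}
and
\begin{equation}\label{beta}
-1<\beta_k<p-1,\qquad\Big|\frac{1+\beta_k}p-\frac12\Big|\le\frac14+\frac{3\dl}2,
\qquad k=0,1,\dots,N .
\end{equation}
\end{theorem}

\begin{proof}
The weight \eqref{powers} belongs to $A_p$ exactly when $0<n+\alpha<np$ for
$\alpha=\alpha_0,\alpha_\infty$ and $-1<\beta_k<p-1$ for all $k$. Assume this. The passage from
$(p,w)$ to $(p',w^*)$ changes the signs of the expressions under the moduli in \eqref{alpha} and
\eqref{beta}. So, by Theorem \ref{main}, we have to show that $w\in\HH^\dl_p$ if and only if
\[
n+\max(\alpha_0,\alpha_\infty)<p\kappa\qquad\text{and}\qquad1+\max_{0\le k\le N}\beta_k\le D .
\]

The function $w((0,t))$ is comparable to $t^{n+\alpha_0}$ for $t\le1$ and to $t^{n+\alpha_\infty}$
for $t\ge1$. By Lemma \ref{Bary}, the first inequality is therefore equivalent to \eqref{Z}, which
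is necessary by Lemma \ref{single}. The second inequality is necessary by \eqref{lower}, applied to
short intervals ending at $\rho_k$ or, for $k=0$, at a point different from all the $\rho_k$.

Conversely, for $\beta>-1$ the integral of $|r-\rho|^\beta$ over a subset $E$ of an interval $Q$ is
at least $c(|E|/|Q|)^{\max(1,1+\beta)}$ times its integral over $Q$. The factor
$r^{n-1+\alpha_0}(1+r)^\gamma$ is comparable to a constant on the intervals in \eqref{local}, and
the points $\rho_k$ are distinct. Hence the second inequality implies \eqref{local}, and Theorem
\ref{explicit} applies.
\end{proof}

\begin{remark}
For $w\equiv1$ we recover the known range $n\big|\frac1p-\frac12\big|<\frac12+\dl$, and for $p=2$,
$w=r^\alpha$ we recover Hirschman's range. The number $\frac16$ in Corollary \ref{corsixth} cannot
be lowered in any dimension. Indeed, if $\dl<\frac16$ and $\frac12+3\dl<\beta<1$, then
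$w=|r-1|^\beta$ belongs to $A_2$, and both $w$ and $1/w$ satisfy \eqref{Z} with $p=2$, but
\eqref{beta} fails.
\end{remark}

\end{document}
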